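\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dx}{\Delta x}
\newcommand{\Dp}{D_+}
\newcommand{\Dm}{D_-}
\newcommand{\Pt}{\Pi_T}
\newcommand{\tc}{\tilde c}
\newcommand{\eps}{\varepsilon}
\newcommand{\test}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\udx}{u_{\Dx}}
\newcommand{\Rdx}{R_{\Dx}}
\newcommand{\Sdx}{S_{\Dx}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
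\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[The variational wave equation with finite energy data]
{Convergence of an upwind scheme for the variational wave equation with
finite energy data, and nonuniqueness of dissipative solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the semi-discrete upwind scheme of Holden, Karlsen, and Risebro
for $u_{tt}-c(u)(c(u)u_x)_x=0$ converges, along subsequences, to a global weak
solution for all initial data of finite energy. The speed $c$ is any bounded
$C^1$ function that is bounded away from zero and has a bounded derivative. No
sign condition is imposed on the Riemann invariants or on $c'$, so the speed of
the liquid crystal model is included. If $c'>0$, the limit is a dissipative
solution. We also show that dissipative solutions are not unique: whenever $c$
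is $C^2$ and $c'$ is positive somewhere, there are Lipschitz initial data with
a continuum of dissipative solutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:wave}
 u_{tt}-c(u)\bigl(c(u)u_x\bigr)_x=0,\qquad u|_{t=0}=u_0,\quad u_t|_{t=0}=v_0,
\end{equation}
on $\Pt=\R\times[0,T)$. The equation describes planar motions of the director
of a nematic liquid crystal when inertia dominates \cite{HS}. There $u$ is the
angle of the director, and
\begin{equation}\label{eq:LC}
 c^2(u)=k_1\cos^2u+k_2\sin^2u,\qquad k_1,k_2>0,
\end{equation}
which is not a monotone function. The gradient of a smooth solution can blow up
in finite time \cite{GHZ}, and the solution can then be continued in different
ways.

Conservative solutions retain the energy that concentrates at a singularity.
They were constructed by Bressan and Zheng \cite{BZ}, see also \cite{HR}, and
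their uniqueness was proved by Bressan, Chen, and Zhang \cite{BCZ}. Dissipative
solutions discard this energy. Zhang and Zheng \cite{ZZ03,ZZ05} obtained them by
truncating the nonlinearity, for data in $H^1\times L^2$ with $c'\ge0$ and
$c'(u_0)>0$. Bressan and Huang \cite{BH} gave another construction, in
characteristic coordinates, for $c'>0$. Uniqueness of dissipative solutions is
raised as an open problem in \cite{BH} and \cite{GV}. It does hold for the
closely related Hunter--Saxton equation \cite{Daf}. For asymptotic equations
with a nonconvex flux, the analogue of a nonmonotone $c$, dissipative solutions
are known to depend discontinuously on the data \cite{BZZ}.

Holden, Karlsen, and Risebro \cite{HKR} introduced an upwind scheme for
\eqref{eq:wave}. They proved its convergence, by a compactness argument, when
$c'\ge0$ and the initial Riemann invariants are nonpositive and belong to
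$L^1\cap L^{3+q}$ for some $q>0$. These assumptions exclude both the speed
\eqref{eq:LC} and the loss of energy at singularities. Energy stable schemes
have been developed since, see for instance \cite{AK}, but we know of no
convergence theorem for a fixed grid scheme that goes beyond \cite{HKR}. Here we
remove the sign conditions and the extra integrability, and we answer the
uniqueness question in the negative.

\medskip
We now make this precise. The following is assumed throughout.

\begin{hypothesis}\label{hyp}
The speed $c$ is in $C^1(\R)$, with $0<C_1\le c\le C_2$ and $\abs{c'}\le M_1$.
The function $u_0$ is locally absolutely continuous, and $u_0',v_0\in L^2(\R)$.
\end{hypothesis}

Write $R=u_t+c(u)u_x$, $S=u_t-c(u)u_x$, and $\tc=c'/(4c)$, and let $R_0,S_0$ be
the initial values of $R,S$. Smooth solutions satisfy
\begin{equation}\label{eq:RS}
 R_t-(c(u)R)_x=S_t+(c(u)S)_x=-\tc(u)(R-S)^2 .
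\end{equation}
When we say that a balance law or inequality holds with a given initial value,
we mean that it is tested with functions in $C_c^\infty(\Pt)$, nonnegative in
the case of an inequality, and that the term at $t=0$ is included.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq:wave} is a function $u\in C(\Pt)$ with
$u(\cdot,0)=u_0$ and $u_t,u_x\in L^\infty(0,T;L^2(\R))$ such that
\begin{equation}\label{eq:weak}
 u_{tt}-\bigl(c^2(u)u_x\bigr)_x=-c(u)c'(u)u_x^2
\end{equation}
with initial value $v_0$ for $u_t$. A weak solution with $c'(u)>0$ on $\Pt$ is
\emph{dissipative} if $RS\in L^2(\Pt)$, if
\begin{equation}\label{eq:locen}
\begin{aligned}
 (R^2)_t-(c(u)R^2)_x&\le 2\tc(u)RS(R-S),\\
 (S^2)_t+(c(u)S^2)_x&\le -2\tc(u)RS(R-S),
\end{aligned}
\end{equation}
with initial values $R_0^2,S_0^2$, and if, for some constant $C$,
\begin{equation}\label{eq:oleinik}
 R,S\ge -C(1+1/t)\quad\text{a.e.\ in $\Pt$.}
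\end{equation}
\end{definition}

Dissipative solutions are usually described by an energy inequality and a
one-sided bound such as \eqref{eq:oleinik}, cf.\ \cite{GV}. The sum of the
inequalities \eqref{eq:locen} is a local form of that energy inequality.

Our first result, Theorem~\ref{thm:conv}, says that under Hypothesis~\ref{hyp}
alone the scheme of \cite{HKR} converges along subsequences to a global weak
solution. If $c'>0$ and $u_0$ is bounded, the limit is dissipative. For smooth
$c$ with $c'\ge0$ and nonpositive invariants no subsequence is needed
(Corollary~\ref{cor:rare}).

As in \cite{ZZ03,ZZ05,HKR}, the proof uses Young measures and the div-curl
lemma. Those papers rely on the sign of $c'$ to rule out oscillations. We use
instead the observation that, if $Q$ is the weak limit of the squares of the
approximations to $R$, then
\[
 w=\sqrt{(Q-R^2)/c(u)}\qquad\text{satisfies}\qquad w_t-(c(u)w)_x\le0,
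\]
whatever the sign of $c'$. Since $w$ grows like the square root of $Q$, it does
not see the energy that may concentrate on the set $\{c'(u)=0\}$. The inequality
is justified by a commutator estimate that applies to measures.

One would like to conclude that the scheme converges to \emph{the} dissipative
solution. Our second result, Theorem~\ref{thm:nonuniq}, shows that this
statement is false. For every $C^2$ speed whose derivative is positive
somewhere, there are Lipschitz data with a continuum of dissipative solutions.
Thus the subsequence in Theorem~\ref{thm:conv} cannot be removed by a
uniqueness theorem in this class. We do not decide whether the scheme
nevertheless selects a single limit for all data.

The scheme is described in Section~\ref{sec:scheme} and analyzed in
Section~\ref{sec:conv}. The example is in Section~\ref{sec:example}, which can
be read independently.

\section{The difference scheme}\label{sec:scheme}

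Let $x_j=j\Dx$, $I_j=[x_{j-1/2},x_{j+1/2})$, and
$D_\pm K_j=\pm(K_{j\pm1}-K_j)/\Dx$. The unknowns are $R_j(t)$, $S_j(t)$, and
$u_{j+1/2}(t)$, $j\in\Z$. Put $F(u)=\int_0^u2c(v)\,dv$ and
\[
 c_{j+1/2}=c(u_{j+1/2}),\qquad
 \tc_j=\frac{c_{j+1/2}-c_{j-1/2}}{2\bigl(F(u_{j+1/2})-F(u_{j-1/2})\bigr)},
\]
with $\tc_j=\tc(u_{j+1/2})$ if the denominator vanishes. By Cauchy's mean value
theorem, $\tc_j$ is the value of $\tc$ at a point between $u_{j-1/2}$ and
$u_{j+1/2}$. The scheme is
\begin{gather}
\begin{aligned}
 R_j'-c_{j+1/2}\Dp R_j&=\tc_j(R_j^2-S_j^2),\\
 S_j'+c_{j-1/2}\Dm S_j&=-\tc_j(R_j^2-S_j^2),
\end{aligned}\label{eq:scheme}\\
 \Dp F(u_{j-1/2})=R_j-S_j,\label{eq:constraint}\\
 u_{j+1/2}'=\tfrac12(R_{j+1}+S_j).\label{eq:ut}
\end{gather}
In \cite{HKR}, \eqref{eq:constraint} is solved by summing from $j=-\infty$, and
\eqref{eq:ut} then follows. We use \eqref{eq:ut} to fix the constant of
summation. This gives the same scheme and does not require summable data.

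Let $\Rdx$, $\Sdx$, $\tc_{\Dx}$ equal $R_j$, $S_j$, $\tc_j$ on $I_j$, and let
$\udx$ be the piecewise linear interpolant of the values $u_{j+1/2}$ at the
points $x_{j+1/2}$. We allow any initial values that satisfy
\eqref{eq:constraint} and
\begin{equation}\label{eq:init}
 (\Rdx,\Sdx)(\cdot,0)\to(R_0,S_0)\ \text{in $L^2(\R)$},\qquad
 \udx(\cdot,0)-u_0\to0\ \text{uniformly}
\end{equation}
as $\Dx\to0$. One can always take $u_{j+1/2}(0)=u_0(x_{j+1/2})$ together with
the cell averages of $R_0$ and $S_0$, because $R_0-S_0=F(u_0)_x$. The initial
values used in \cite{HKR} also qualify. We fix a number $E$ that bounds
$\norm{\Rdx(\cdot,0)}_{L^2}^2+\norm{\Sdx(\cdot,0)}_{L^2}^2$ for all $\Dx$ under
consideration.

For $f\in C^2(\R)$ define
\[
 \Theta_f(r,s)=f'(r)(r^2-s^2)-2f(r)(r-s).
\]
This is $-(r-s)^2$ for $f(r)=r$, and $2rs(r-s)$ for $f(r)=r^2$. The identities
in the next lemma are from \cite{HKR}.

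\begin{lemma}\label{lem:scheme}
The scheme has a unique global solution with $R,S\in C^1([0,\infty);\ell^2)$.
For $f\in C^2(\R)$,
\begin{equation}\label{eq:renorm}
\begin{aligned}
 f(R_j)'-\Dp\bigl(c_{j-1/2}f(R_j)\bigr)
   &=\tc_j\Theta_f(R_j,S_j)-\tfrac12f''(r_j)d_j,\\
 f(S_j)'+\Dm\bigl(c_{j+1/2}f(S_j)\bigr)
   &=\tc_j\Theta_f(S_j,R_j)-\tfrac12f''(s_j)\tilde d_j,
\end{aligned}
\end{equation}
where $r_j,s_j$ are intermediate values, $d_j=\Dx\,c_{j+1/2}(\Dp R_j)^2$, and
$\tilde d_j=\Dx\,c_{j-1/2}(\Dm S_j)^2$. Moreover,
\begin{equation}\label{eq:energy}
 \Dx\sum_j(R_j^2+S_j^2)(t)+\int_0^t\Dx\sum_j(d_j+\tilde d_j)\,ds
 =\Dx\sum_j(R_j^2+S_j^2)(0).
\end{equation}
\end{lemma}

\begin{proof}
The constraint \eqref{eq:constraint} gives
\begin{equation}\label{eq:dc}
 \Dp c_{j-1/2}=2\tc_j(R_j-S_j),
\end{equation}
so that $\tc_j(R_j^2-S_j^2)=\frac12(\Dp c_{j-1/2})(R_j+S_j)$. With the source
written in the latter form, \eqref{eq:scheme} and \eqref{eq:ut} are a locally
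Lipschitz system for $(R,S,u-u(0))\in\ell^2\times\ell^2\times\ell^\infty$. Its
solution satisfies
\[
 (R_j-S_j)'=\Dp\bigl(c_{j-1/2}(R_j+S_{j-1})\bigr)=\Dp F(u_{j-1/2})',
\]
so the constraint is preserved. To obtain \eqref{eq:renorm}, multiply
\eqref{eq:scheme} by $f'(R_j)$ and $f'(S_j)$, and use Taylor's formula and
\eqref{eq:dc}. For $f(r)=r^2$ the two terms $\Theta_f$ cancel, which gives
\eqref{eq:energy}. This bound and \eqref{eq:ut} make the solution global.
\end{proof}

The scheme is invariant under $x\mapsto-x$, $R\leftrightarrow S$. We will
therefore prove several statements for $R$ only.

\section{Convergence analysis}\label{sec:conv}

Fix $T>0$. Constants $C$ are independent of $\Dx$, and subsequences are not
relabeled. We start with a discrete version of the wave interaction estimate in
\cite[Section~2]{BCZ}.

\begin{lemma}\label{lem:interact}
We have $\norm{\Rdx\Sdx}_{L^2(\Pt)}\le C$.
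\end{lemma}

\begin{proof}
Let $\Lambda=\Dx^2\sum_{i\le j}S_i^2R_j^2$, so that $0\le\Lambda\le E^2$. Use
\eqref{eq:renorm} with $f(r)=r^2$. The fluxes telescope, and the terms
$d_j,\tilde d_j$ have a favorable sign. Hence
\begin{align*}
 \Lambda'&\le-\Dx\sum_j(c_{j-1/2}+c_{j+1/2})R_j^2S_j^2
   +CE\,\Dx\sum_j\abs{R_jS_j}\bigl(\abs{R_j}+\abs{S_j}\bigr)\\
 &\le-C_1\Dx\sum_jR_j^2S_j^2+CE^3.
\end{align*}
Integrate in time.
\end{proof}

\begin{lemma}\label{lem:u}
Along a subsequence, $\udx\to u$ and $\tc_{\Dx}\to\tc(u)$ locally uniformly, and
$(\Rdx,\Sdx)$ converges weakly-$\star$ in $L^\infty(0,T;L^2(\R))$ to a pair
$(R,S)$. The function $u$ is H\"older continuous with exponent $\frac12$,
$u(\cdot,0)=u_0$, and
\begin{equation}\label{eq:uder}
 u_t=\tfrac12(R+S),\qquad 2c(u)u_x=R-S,\qquad c(u)_x=2\tc(u)(R-S).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:constraint}, \eqref{eq:ut}, and \eqref{eq:energy}, both first
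derivatives of $\udx$ are bounded in $L^\infty(0,T;L^2(\R))$. Thus
$\abs{\udx(x,t)-\udx(y,t)}\le C\abs{x-y}^{1/2}$. Averaging over an interval of
length $\abs{t-s}$ gives $\abs{\udx(x,t)-\udx(x,s)}\le C\abs{t-s}^{1/2}$. Apply
the Arzel\`a--Ascoli theorem, and pass to the limit in \eqref{eq:constraint} and
\eqref{eq:ut}.
\end{proof}

The next lemma is the discrete counterpart of the one-sided bound of Zhang and
Zheng. It is used only to show that the limit is dissipative.

\begin{lemma}\label{lem:lower}
If $c'>0$ and $u_0$ is bounded, then $R_j,S_j\ge-C(1+1/t)$ for $0<t\le T$.
\end{lemma}

\begin{proof}
The functions $\udx$ are uniformly bounded on $\Pt$, so $\tc_j\ge\kappa$ for
some $\kappa>0$. Put $e_j=\Dx\sum_{i\le j}(R_i^2+S_i^2)\le E$. By
\eqref{eq:renorm}, $e_j'\le c_{j+1/2}(R_{j+1}^2-S_j^2)$, and therefore
$e_j'-c_{j+1/2}\Dp e_j\le-C_1S_j^2$. Let $K=\norm{\tc}_\infty/C_1$ and
$V_j=R_j+K(E-e_j)$. Then $V_j\ge R_j$ and
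\[
 V_j'-c_{j+1/2}\Dp V_j\ge\kappa R_j^2\ge\kappa\min\{V_j,0\}^2 .
\]
The function $m=\inf_jV_j$ is Lipschitz continuous in $t$. When $m<0$ the
infimum is attained, because $R_j\to0$ as $\abs j\to\infty$. Hence
$m'\ge\kappa m^2$ a.e.\ on $\{m<0\}$. It follows that $m\ge-1/(\kappa t)$, and
so $R_j\ge-1/(\kappa t)-KE$.
\end{proof}

Let $\mathcal F^f_{\Dx}$ be the piecewise linear interpolant of the values
$c_{j-1/2}f(R_j)$ at the points $x_{j-1/2}$. Then \eqref{eq:renorm} says that
\begin{equation}\label{eq:dist}
 \partial_tf(\Rdx)-\partial_x\mathcal F^f_{\Dx}
 =\tc_{\Dx}\Theta_f(\Rdx,\Sdx)-\tfrac12\sum_jf''(r_j)d_j\one_{I_j}.
\end{equation}
Suppose that $f''$ is bounded. By \eqref{eq:energy}, the last term is bounded in
$L^1(\Pt)$, and $\Rdx(\cdot+\Dx,\cdot)-\Rdx\to0$ in $L^2(\Pt)$. The latter
implies that
\begin{equation}\label{eq:flux}
 \mathcal F^f_{\Dx}-c(u)f(\Rdx)\to0\quad\text{in $L^1_\loc(\Pt)$}.
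\end{equation}
If $f$ is also bounded, this convergence holds in $L^2_\loc(\Pt)$.

Let $O=\{(x,t)\in\Pt: c'(u(x,t))\ne0\}$, a relatively open set. On $O$ we have
higher integrability, by the type of multiplier used in \cite{ZZ05} and
\cite[Appendix~A]{HKR}.

\begin{lemma}\label{lem:higher}
For compact $K\subset O$ and $p<3$, the functions $\Rdx$ and $\Sdx$ are bounded
in $L^p(K)$ as $\Dx\to0$.
\end{lemma}

\begin{proof}
Let $0<\gamma<1$ and $f(r)=r(1+r^2)^{\gamma/2}$. Then $f''$ is bounded, and
\[
 2rf(r)-r^2f'(r)\ge(1-\gamma)\abs r^{2+\gamma},\qquad
 \abs{2sf(r)-s^2f'(r)}\le C(1+r^2)(1+s^2).
\]
Test \eqref{eq:dist} with a nonnegative function on whose support $c'(u)$ has a
fixed strict sign. For small $\Dx$, $\tc_{\Dx}$ has that sign and is bounded
away from zero there. By \eqref{eq:energy} and Lemma~\ref{lem:interact}, all
terms other than the one containing $2rf-r^2f'$ are bounded. Hence that term is
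bounded too. Finitely many such test functions cover $K$.
\end{proof}

After passing to a further subsequence, $\Rdx$ and $\Sdx$ generate Young
measures $\nu$ and $\tilde\nu$, and $\Rdx^2$ and $\Sdx^2$ converge
weakly-$\star$ to measures $\cQ(t)\,dt$ and $\tilde\cQ(t)\,dt$. Here $\cQ(t)$
and $\tilde\cQ(t)$ have mass at most $E$. Denote the densities of their
absolutely continuous parts by $Q$ and $\tilde Q$. Then
\begin{equation}\label{eq:Jensen}
 Q\ge\langle\nu,r^2\rangle\ge R^2\quad\text{a.e.\ in $\Pt$},\qquad
 \cQ=Q=\langle\nu,r^2\rangle\quad\text{on $O$},
\end{equation}
where the second statement follows from Lemma~\ref{lem:higher}.

\begin{lemma}\label{lem:limit}
With initial values $R_0$ and $R_0^2$, respectively,
\begin{align}
 R_t-(c(u)R)_x&=g_1:=-\tc(u)(Q-2RS+\tilde Q),\label{eq:Rlim}\\
 \cQ_t-(c(u)\cQ)_x&\le g_2:=2\tc(u)(QS-R\tilde Q),\label{eq:Qlim}
\end{align}
and $g_1,g_2\in L^1(\Pt)$. The symmetric statements hold for $S$ and
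$\tilde\cQ$.
\end{lemma}

\begin{proof}
We first argue as in \cite{HKR}. Let $f,g\in C^2_c(\R)$. By \eqref{eq:dist} and
\eqref{eq:flux}, the sequence $\partial_tf(\Rdx)-\partial_x(c(u)f(\Rdx))$ is the
sum of a sequence that tends to zero in $H^{-1}_\loc$ and one that is bounded in
$L^1_\loc$. It is also bounded in $W^{-1,\infty}_\loc$, so by Murat's lemma it
is precompact in $H^{-1}_\loc$. The same is true of
$\partial_tg(\Sdx)+\partial_x(c(u)g(\Sdx))$. By the div-curl lemma, the
determinant $2c(u)f(\Rdx)g(\Sdx)$ of these two vector fields converges weakly to
$2c(u)\langle\nu,f\rangle\langle\tilde\nu,g\rangle$. (See \cite{Evans} for both
lemmas.) Thus the Young measure of the pair $(\Rdx,\Sdx)$ is
$\nu\otimes\tilde\nu$.

The sequence $\tc_{\Dx}\Rdx^2$ is uniformly integrable on every compact set $K$.
Indeed, Lemma~\ref{lem:higher} applies on $K\cap\{\abs{\tc(u)}\ge\kappa\}$, and
the $L^1$ norm over the rest of $K$ is at most $C\kappa$ for small $\Dx$. For
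measurable $A\subset K$,
\[
 \iint_A\abs{\tc_{\Dx}\Rdx^2\Sdx}\,dxdt
 \le\norm{\Rdx\Sdx}_{L^2(\Pt)}\norm{\tc_{\Dx}\Rdx}_{L^2(A)},
\]
so $\tc_{\Dx}\Rdx^2\Sdx$ is uniformly integrable on $K$ as well. So is
$\Rdx\Sdx$, by Lemma~\ref{lem:interact}. The weak limits of these three
sequences are therefore given by the Young measure. By \eqref{eq:Jensen} they
are $\tc(u)Q$, $\tc(u)QS$, and $RS$. The same holds with $R$ and $S$
interchanged. Now let $\Dx\to0$ in \eqref{eq:dist} with $f(r)=r$ and
$f(r)=r^2$. The sources $\tc_{\Dx}\Theta_f$ are bounded in $L^1(\Pt)$, and hence
so are their limits.
\end{proof}

We want to renormalize \eqref{eq:Qlim}. The commutator lemma of DiPerna and
Lions \cite{DL} does not apply, since $c(u)_x$ is only in $L^2$ and $\cQ$ is
only a measure. We use a pointwise substitute. Let
\[
 \rho(z)=\frac1{\pi(1+z^2)},\qquad \rho_\delta(z)=\delta^{-1}\rho(z/\delta).
\]
This kernel has the property that $k(z)=-z\rho'(z)$ satisfies $0\le k\le2\rho$
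and $\int k=1$.

\begin{lemma}\label{lem:comm}
Let $b$ be bounded and locally absolutely continuous with $b'\in L^2(\R)$, and
put $\cM(x)=\sup_{y\ne x}\abs{b(y)-b(x)}/\abs{y-x}$. Then
$\norm{\cM}_{L^2}\le C\norm{b'}_{L^2}$. If $w$ is a finite measure or a function
in $L^2(\R)$, then
$r_\delta[w]=\bigl(\rho_\delta*(bw)-b\,(\rho_\delta*w)\bigr)_x$ satisfies
\[
 \abs{r_\delta[w]}\le3\cM\,(\rho_\delta*\abs w),\qquad
 r_\delta[w]\to0\quad\text{a.e.\ as $\delta\to0$.}
\]
\end{lemma}

\begin{proof}
The bound on $\cM$ is the Hardy--Littlewood maximal theorem. With
$k_\delta(z)=\delta^{-1}k(z/\delta)$ we have
\[
 r_\delta[w](x)=\int k_\delta(x-y)\frac{b(y)-b(x)}{y-x}\,w(dy)
 -b'(x)(\rho_\delta*w)(x),
\]
which gives the pointwise bound. At almost every $x$, the function $b$ is
differentiable, $\rho_\delta*\abs w$ stays bounded, and $k_\delta*w$ and
$\rho_\delta*w$ both tend to the density of $w$. At such a point we may replace
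the difference quotient by $b'(x)$. The error is small for $y$ near $x$, and the
remaining $y$ contribute $o(1)$. Hence $r_\delta[w](x)\to0$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:strong}
We have $Q=R^2$ and $\tilde Q=S^2$ a.e.\ in $\Pt$.
\end{lemma}

\begin{proof}
For $0<\eps<1$ define, on the convex set $\{Q\ge R^2\}$,
\[
 \Gamma(R,Q)=\sqrt{Q-R^2+\eps(1+Q)}.
\]
Then $\Gamma_R=-R/\Gamma$ and $\Gamma_Q=(1+\eps)/(2\Gamma)$, so that
\begin{equation}\label{eq:Gamma}
 \abs{\Gamma_R}\le\eps^{-1/2},\qquad 0<\Gamma_Q\le\eps^{-1/2}(1+Q)^{-1/2}.
\end{equation}
Write $c=c(u)$ and $\tc=\tc(u)$. Let $R_\delta=\rho_\delta*R$ and
$Q_\delta=\rho_\delta*\cQ$, with convolution in $x$. By Jensen's inequality,
$\rho_\delta*\abs R\le\sqrt{Q_\delta}$. Since $R(\cdot,t)\in L^2$, $\cQ(t)$ is
finite, and $g_1,g_2\in L^1$, a cutoff argument allows us to convolve
\eqref{eq:Rlim} and \eqref{eq:Qlim} with $\rho_\delta$. Using the notation of
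Lemma~\ref{lem:comm} with $b=c(u(\cdot,t))$, we get
\begin{align*}
 \partial_tR_\delta-c\,\partial_xR_\delta
   &=c_xR_\delta+\rho_\delta*g_1+r_\delta[R],\\
 \partial_tQ_\delta-c\,\partial_xQ_\delta
   &\le c_xQ_\delta+\rho_\delta*g_2+r_\delta[\cQ].
\end{align*}
The functions $R_\delta,Q_\delta$ and their $x$-derivatives are bounded, and the
right-hand sides are locally integrable. Because $\Gamma_Q>0$, the chain rule
gives, for $\Gamma=\Gamma(R_\delta,Q_\delta)$,
\begin{equation}\label{eq:Gdelta}
\begin{aligned}
 \Gamma_t-(c\Gamma)_x\le{}&\Gamma_R\,(\rho_\delta*g_1)+\Gamma_Q\,(\rho_\delta*g_2)
 +c_x(R_\delta\Gamma_R+Q_\delta\Gamma_Q-\Gamma)\\
 &+\Gamma_R\,r_\delta[R]+\Gamma_Q\,r_\delta[\cQ].
\end{aligned}
\end{equation}
To justify this, extend $R_\delta,Q_\delta$ to $t<0$ by their initial values and
mollify in $t$. This also shows that \eqref{eq:Gdelta} holds with the initial
value $\Gamma(\rho_\delta*R_0,\rho_\delta*R_0^2)$.

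Let $\delta\to0$. We have $(R_\delta,Q_\delta)\to(R,Q)$ a.e., and
$\Gamma(R_\delta,Q_\delta)$ is bounded in $L^2_\loc$, so it converges in
$L^1_\loc$. The first two terms on the right of \eqref{eq:Gdelta} converge in
$L^1$ by \eqref{eq:Gamma}. By \eqref{eq:Gamma} and Lemma~\ref{lem:comm}, the
other three are bounded by $C_\eps\cM\sqrt{1+Q_\delta}$. This is the product of
a fixed function in $L^2(\Pt)$ and a bounded sequence in $L^2_\loc$, so it is
locally uniformly integrable. By Vitali's theorem these three terms converge in
$L^1_\loc$, and the commutator terms tend to zero. Hence $\Gamma=\Gamma(R,Q)$
satisfies
\[
 \Gamma_t-(c\Gamma)_x\le
 \Gamma_Rg_1+\Gamma_Qg_2+2\tc(R-S)(R\Gamma_R+Q\Gamma_Q-\Gamma)
\]
with initial value $\sqrt{\eps(1+R_0^2)}$. The right-hand side is $\tc/\Gamma$
times
\begin{multline*}
 R(Q-2RS+\tilde Q)+(1+\eps)(QS-R\tilde Q)-(R-S)\bigl((1+\eps)Q+2\eps\bigr)\\
 =2S\Gamma^2-\eps R(2+Q+\tilde Q).
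\end{multline*}
Since $\abs R/\Gamma\le\eps^{-1/2}$, we find
\[
 \Gamma_t-(c\Gamma)_x\le2\tc S\Gamma+C\sqrt\eps\,(2+Q+\tilde Q).
\]
Let $\eps\to0$. Then $V=\sqrt{Q-R^2}\in L^\infty(0,T;L^2(\R))$ satisfies
$V_t-(cV)_x\le2\tc SV$ with initial value zero.

As $V\in L^2$ and $SV\in L^1$, this inequality can be tested with
$c^{-1/2}\test$, which is a bounded function in $H^1$. By \eqref{eq:uder},
$(\partial_t-c\partial_x)c^{-1/2}=-2\tc Sc^{-1/2}$. Thus $w=V/\sqrt c$ satisfies
\[
 \iint_{\Pt}w(\test_t-c\test_x)\,dxdt\ge0
 \qquad\text{for all $0\le\test\in C_c^\infty(\Pt)$.}
\]
Take $\test=\max\{T'-t,0\}\,\vartheta(x/\ell)$, where $T'<T$ and $\vartheta$ is
a cutoff function equal to one near the origin. The term with $\test_x$ is
$O(\ell^{-1/2})$. Letting $\ell\to\infty$, we conclude that $w=0$.
\end{proof}

\begin{theorem}\label{thm:conv}
Assume Hypothesis~\ref{hyp}, and consider the scheme
\eqref{eq:scheme}--\eqref{eq:init}. Every sequence $\Dx\to0$ has a subsequence
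along which $\udx$ converges, locally uniformly on $\R\times[0,\infty)$, to a
function $u$ that is a weak solution of \eqref{eq:wave} for every $T$. Moreover:
\begin{enumerate}
\item[(i)] $\Rdx\to u_t+c(u)u_x$ and $\Sdx\to u_t-c(u)u_x$ in $L^p_\loc$ for
$1\le p<2$, and in $L^p_\loc(\{c'(u)\ne0\})$ for $1\le p<3$.
\item[(ii)] $RS\in L^2(\Pt)$, and
$\int(R^2+S^2)(x,t)\,dx\le\int(R_0^2+S_0^2)\,dx$ for a.e.\ $t$.
\item[(iii)] If $c'>0$ and $u_0$ is bounded, then $u$ is dissipative.
\end{enumerate}
\end{theorem}

\begin{proof}
By a diagonal argument it suffices to consider one $T$. Lemma~\ref{lem:strong}
and \eqref{eq:Jensen} show that $\nu$ and $\tilde\nu$ are Dirac masses. Hence
$(\Rdx,\Sdx)\to(R,S)$ locally in measure, and (i) follows from
\eqref{eq:energy}, \eqref{eq:uder}, and Lemma~\ref{lem:higher}. Equation
\eqref{eq:Rlim} and its counterpart for $S$ now read \eqref{eq:RS}. By
\eqref{eq:uder}, their sum is twice \eqref{eq:weak}. Statement (ii) follows from
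Lemma~\ref{lem:interact}, \eqref{eq:init}, and \eqref{eq:energy}. If $c'>0$,
then $O=\Pt$, so $\cQ=R^2$ and $\tilde\cQ=S^2$. Thus \eqref{eq:Qlim} gives
\eqref{eq:locen}, and Lemma~\ref{lem:lower} gives \eqref{eq:oleinik}.
\end{proof}

In the sign class of \cite{HKR} the limit can be identified. We use the
following case of \cite[Theorem~3]{BCZ}. Let $c$ be smooth and $u_0\in H^1(\R)$.
Then \eqref{eq:wave} has at most one locally $\frac12$-H\"older continuous weak
solution for which $(R,S)$ is continuous in $t$ with values in $L^2$, the energy
$\int(R^2+S^2)\,dx$ is constant, and \eqref{eq:locen} holds with equality. Such
a solution is the conservative solution of \cite{BZ}.

\begin{corollary}\label{cor:rare}
Assume in addition that $c$ is smooth, $c'\ge0$, $u_0\in H^1(\R)$, and
$R_0,S_0\le0$. Then the whole family $\udx$ converges to the conservative
solution as $\Dx\to0$.
\end{corollary}

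\begin{proof}
Let $u$ be any limit from Theorem~\ref{thm:conv}. For $f(r)=\max\{r,0\}^2$ we
have $\Theta_f(r,s)+\Theta_f(s,r)\le0$. As in \cite{HKR}, \eqref{eq:renorm}
shows that $\sum_j(f(R_j)+f(S_j))$ is nonincreasing; only the convexity of this
$C^1$ function is needed. Hence $R,S\le0$. By \eqref{eq:RS}, $(R,S)$ is weakly
continuous in $t$ with values in $L^2$, so the energy inequality in (ii) holds
for every $t$.

Let $f_k(r)=r^2$ for $-k\le r\le0$ and $f_k(r)=-2kr-k^2$ for $r<-k$. Convolve
\eqref{eq:RS} with $\rho_\delta$ and multiply by $f_k'(R_\delta)$. The
commutator tends to zero in $L^1(\Pt)$ by Lemma~\ref{lem:comm}, since it is
dominated by $3\cM\sup_\delta\rho_\delta*\abs R$. We obtain, between any two
times,
\[
 f_k(R)_t-(cf_k(R))_x=\tc\bigl(2f_k(R)S-f_k'(R)S^2\bigr)
 +2k\tc R(R+k)\one_{\{R<-k\}},
\]
and similarly for $S$. As $k\to\infty$, the first term on the right tends to
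$2\tc RS(R-S)$ in $L^1(\Pt)$. The last term is nonnegative. Add the two
identities and integrate over $\R\times(0,t)$. The energy inequality forces the
nonnegative terms to tend to zero in $L^1$, and the energy to be constant. Thus
\eqref{eq:locen} holds with equality, and $(R,S)$ is strongly continuous in
$L^2$. By the uniqueness theorem just quoted, all limits coincide.
\end{proof}

\section{An example of nonuniqueness}\label{sec:example}

In this section $c\in C^2(\R)$ and $c'(u_*)>0$ for some $u_*$. Replacing $u$ by
$\tc(u_*)(u-u_*)$, we may assume that $u_*=0$ and $\tc(0)=1$.

We work in characteristic coordinates $(X,Y)$, with a square root form of the
variables of \cite{BZ}. The unknowns are $\alpha=(\psi,\chi)$ and
$\beta=(\eta,\zeta)$, and the equations are
\begin{equation}\label{eq:char}
\begin{gathered}
 \alpha_Y=-\tc(u)\,\omega\,\beta,\qquad \beta_X=-\tc(u)\,\omega\,\alpha,\qquad
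 \omega=\eta\chi+\zeta\psi,\\
 u(X,Y)=\int_0^X(\psi\chi)(X',0)\,dX'+\int_0^Y(\eta\zeta)(X,Y')\,dY'.
\end{gathered}
\end{equation}
We will recover the physical variables from $t_X=\psi^2$, $t_Y=\eta^2$,
$R=\chi/\psi$, and $S=\zeta/\eta$. Thus $R$ blows up when $\psi$ reaches zero.
Following the rule of \cite{BH}, we remove the wave at that moment and set
$\alpha=0$ from then on. The same is done for $\beta$.

Informally, the mechanism is as follows. A packet $A_{n+1}$ of $R$-waves focuses
inside a narrow packet $B_{n+1}$ of large $S$-waves. A shift of this event
changes the energy of $B_{n+1}$. This changes the amplitude of the next packet
$A_n$, which crosses $B_{n+1}$, and hence shifts the focusing of $A_n$. With
suitable scales the shift is almost doubled at each step, although the energies
of the packets are summable. Infinitely many steps accumulate at the origin, and
so a perturbation can grow from zero.

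\medskip
Fix
\[
 q=0.99,\qquad\lambda=\tfrac34,\qquad\mu=2q^7,
\]
and note that $\lambda<q^{10}$ and $1/(\mu\lambda)<0.72$. For small $\eps>0$ let
$\eps_n=\eps q^n$ and $L=\sqrt\eps$. Constants are now independent of $\eps$ and
$n$. The symbol $o(1)$ refers to $\eps\to0$ and is uniform in all other
variables, and $f\simeq g$ means $f=(1+o(1))g$.

On the positive $X$-axis and the positive $Y$-axis, respectively, place adjacent
intervals, accumulating at the origin, in the increasing order
\[
 \dots,A_1,H_1,A_0,H_0,A_{-1},H_{-1}\qquad\text{and}\qquad
 \dots,G_1,B_1,G_0,B_0 .
\]
Their lengths are
\[
 \abs{A_n}=\abs{B_n}=\abs{G_n}=\eps_n\quad(n\ge0),\qquad
 \abs{A_{-1}}=\eps_{-1}^3,\qquad\abs{H_n}=\eps_n^4\quad(n\ge-1).
\]
Put $\cA=\bigcup_{n\ge0}A_n$ and $\cB=\bigcup_{n\ge0}B_n$. Labels $X\in\cA$ and
$Y\in\cB$ are called \emph{packet} labels. All other labels in $[-L,L]$,
including those in $A_{-1}$, are called \emph{ordinary}. From now on $n\ge0$.
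Let $X_n$ and $Y_n$ be the midpoints of $H_{n-1}$ and $B_n$, and let $\xi_n$ and
$\upsilon_n$ be their right endpoints. The rectangle
$\Omega_n=[0,\xi_n]\times[0,\upsilon_n]$ has sides of length $O(\eps_n)$.

We first prescribe where the packets are removed. For measurable functions
$\sigma$ on $\cA$ and $\tau$ on $\cB$, set
\[
 Y^*(X)=Y_n+\sigma(X)\quad(X\in A_n),\qquad X^*(Y)=X_n+\tau(Y)\quad(Y\in B_n).
\]
Null sets of labels play no role. Define
\[
 \norm{(\sigma,\tau)}=\sup_{n\ge0}\lambda^{-n}
 \max\bigl\{\norm\sigma_{L^\infty(A_n)},\ \eps_n^{-6}\norm\tau_{L^1(B_n)}\bigr\},
\]
and let $\cK$ be the complete metric space of pairs with
$\norm{(\sigma,\tau)}\le\eps^{10}$ and $\abs\tau\le\frac14\eps_{n-1}^4$ on each
$B_n$. For such pairs, $Y^*(X)\in B_n$ if $X\in A_n$, and $X^*(Y)\in H_{n-1}$ if
$Y\in B_n$. The label $X$ is \emph{active} at $(X,Y)$ if it is ordinary or
$Y\le Y^*(X)$, and likewise for the label $Y$. We impose the equation for
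$\alpha$ where $X$ is active and put $\alpha=0$ elsewhere. We treat $\beta$ in
the same way.

The \emph{reference solution} on $[-L,L]^2$ corresponds to $\sigma=\tau=0$ and
the conditions
\begin{equation}\label{eq:bc}
\begin{aligned}
 \alpha(X,Y_n)&=(0,1)\quad(X\in A_n),&\quad
 \alpha(X,-X)&=(1,0)\quad(X\text{ ordinary}),\\
 \beta(X_n,Y)&=(0,1)\quad(Y\in B_n),&\quad
 \beta(-Y,Y)&=(1,0)\quad(Y\text{ ordinary}).
\end{aligned}
\end{equation}
It exists and is unique in the ball $\abs\alpha,\abs\beta\le2$, because the
integral form of \eqref{eq:char} is a contraction there in the supremum norm,
with constant $O(L)$. For a general $(\sigma,\tau)\in\cK$ we solve
\eqref{eq:char} on $[0,L]^2$ in the same way, taking $\alpha(X,0)$ and
$\beta(0,Y)$ from the reference solution. Outside $[0,L]^2$ we keep the
reference solution. For all these solutions $\tc(u)=1+O(L)$. Moreover, on active
labels,
\begin{equation}\label{eq:rough}
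 \alpha,\beta=\begin{cases}(0,1)+O(L)&\text{for packet labels},\\
 (1,0)+O(L)&\text{for ordinary labels}.\end{cases}
\end{equation}

Two geometric facts will be used repeatedly. On a line $X\in A_n$, as long as
$X$ is active, the only active packets of the other family are $B_{n+1}$ and
$B_n$. On a line $Y\in B_n$, as long as $Y$ is active, the active labels $X>0$
lie in $A_n\cup A_{n-1}$ or are ordinary, and the ordinary labels in $[0,\xi_n]$
have total length $O(\eps_n^3)$.

Next we compare the solutions belonging to two pairs in $\cK$. Let $\delta$
denote the first minus the second, and put
\[
 m_n=\lambda^n\norm{(\delta\sigma,\delta\tau)}\le2\eps_n^{10}.
\]
We record $\delta\alpha$ and $\delta u$ only where $X$ is active for both
solutions, and set them equal to zero elsewhere. The same convention applies to
$\delta\beta$ and $Y$. Let $p=\abs{\delta\alpha}+\abs{\delta u}$ and
$r=\abs{\delta\beta}$. Let $N'$ be the set where $X$ is active for exactly one
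of the solutions, and $N''$ the corresponding set for $Y$. Then
$N'\subset\bigcup_kA_k\times B_k$, $N''\subset\bigcup_kH_{k-1}\times B_k$, and
\[
 \abs{N'\cap\Omega_n}\le C\eps_nm_n,\qquad
 \abs{N''\cap\Omega_n}\le C\eps_n^6m_n .
\]
With $\omega^*=\abs{\omega_1}+\abs{\omega_2}$, Gronwall's inequality along
coordinate lines gives
\begin{equation}\label{eq:gron}
 p\le C\int_0^Y(r+\one_{N''})\,dY',\qquad
 r\le C\int_0^X(p+\omega^*\one_{N'})\,dX'.
\end{equation}
Define
\[
 \norm p_n=\sup_{0\le Y\le\upsilon_n}\int_0^{\xi_n}p\,dX,\qquad
 \norm r_n=\sup_{0\le X\le\xi_n}\int_0^{\upsilon_n}r\,dY.
\]
Integrating \eqref{eq:gron} and absorbing the terms with a factor $C\eps_n$, we
obtain
\begin{equation}\label{eq:crude}
 \norm p_n+\norm r_n\le C\eps_n^6m_n+C\iint_{N'\cap\Omega_n}\omega^*\,dXdY.
\end{equation}

\begin{lemma}\label{lem:size}
For every $(\sigma,\tau)\in\cK$, on active labels,
\begin{equation}\label{eq:size}
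\begin{aligned}
 \abs\psi&\le C\eps_n&&\text{on }A_n\times[0,L],&\qquad
 \abs\eta&\le C\eps_n^3&&\text{on }[0,L]\times B_n,\\
 \psi&\simeq\eps_n&&\text{on }A_n\times B_{n+1},&\qquad
 \eta&\simeq\eps_{n-1}^3&&\text{on }A_n\times B_n,\\
 \abs\psi&\le C\eps_n^7&&\text{on }A_n\times B_n.
\end{aligned}
\end{equation}
Furthermore, $\eta(X^*(Y),Y)=-(1+o(1))\tau(Y)+O(\eps_n^5)$ for $Y\in B_n$.
\end{lemma}

\begin{proof}
Consider first the reference solution. We have
$\psi_Y+\tc\eta\zeta\psi=-\tc\chi\eta^2$, and a symmetric equation for $\eta$.
Since $\psi$ and $\eta$ vanish where the packets are removed, \eqref{eq:rough}
gives
\begin{equation}\label{eq:life}
 \psi\simeq\int_Y^{Y^*(X)}\eta^2\,dY'\quad(X\in\cA),\qquad
 \eta\simeq\int_X^{X^*(Y)}\psi^2\,dX'\quad(Y\in\cB).
\end{equation}
These formulas yield, in turn, the bound $C\eps_n$ for $\psi$, the bound
$C\eps_n^3$ for $\eta$, and the bound $C\eps_n^7$ for $\psi$. On
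$A_n\times B_{n+1}$ the first integral is then dominated by the contribution of
$G_n$, so $\psi\simeq\eps_n$. On $A_n\times B_n$ the second integral is
dominated by the contribution of $A_{n-1}$, which is $\simeq\eps_{n-1}^3$. For
$n=0$ this follows from the choice of $\abs{A_{-1}}$.

Now compare a general solution with the reference solution. As $\omega^*\le C$,
\eqref{eq:crude} gives $\norm p_n+\norm r_n\le C\eps_n^{11}$. Lines $X\in A_n$
do not meet $N''$, so $p\le C\eps_n^{11}$ on them. Since
$\abs\sigma\le\eps_n^{10}$ on $A_n$, the statements about $\psi$ follow.

A line $Y\in B_n$ meets $N'$ only in $A_n$, and there
$\omega^*\le C(\eps_n^3+r)$. By \eqref{eq:gron}, $r\le C\eps_n^4$ on this line.
The equation $\eta_X=-\tc\omega\psi$ then gives
\[
 \abs{\delta\eta}\le C\int_0^X(p+r+\eps_n^7\one_{N'})\,dX'\le C\eps_n^5 .
\]
Finally, $\eta_X\simeq-1$ on the active part of $H_{n-1}\times B_n$, and
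$\abs\tau\le C\eps_n^4$. This proves the statements about $\eta$.
\end{proof}

We must choose $(\sigma,\tau)$ so that the packets are removed exactly when they
blow up. Let $\bar f_n$ denote the average of a function $f$ over $A_n$, and
define
\begin{align*}
 W(X)&=\eps_{n-1}^{-6}\,\psi(X,Y^*(X))+\sigma(X)+\mu\bar\sigma_{n+1},&&X\in A_n,\\
 \hat\tau(Y)&=\tau(Y)+\eta(X^*(Y),Y),&&Y\in B_n.
\end{align*}
Both vanish for the reference solution. The next lemma expresses the
amplification by the factor $\mu$.

\begin{lemma}\label{lem:amp}
For any two pairs in $\cK$,
\begin{equation}\label{eq:amp}
 \norm{\delta W}_{L^\infty(A_n)}+\eps_n^{-6}\norm{\delta\hat\tau}_{L^1(B_n)}
 \le o(1)\,m_n .
\end{equation}
Moreover, for $X\in A_n$,
\begin{equation}\label{eq:dt}
 \delta\int_0^{Y^*(X)}\eta^2\,dY=\eps_{n-1}^6\bigl(\delta\sigma(X)+o(1)m_n\bigr).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Bounds.} By \eqref{eq:size}, $\omega^*\le C\eps_k^3$ on
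$A_k\times B_k$. Thus \eqref{eq:crude} gives
\begin{equation}\label{eq:b1}
 \norm p_n+\norm r_n\le C\eps_n^4m_n .
\end{equation}
Let $b_n$ be the supremum of $p$ over the points of $\Omega_n$ with $X\in\cA$.
Let $r'=\abs{\delta\eta}$ for $Y\in\cB$ and $r'=r$ for ordinary $Y$, and put
\[
 g_n=\int_0^{\upsilon_n}\sup_{0\le X\le\xi_n}r'\,dY .
\]
By \eqref{eq:gron}, the ordinary labels contribute at most
$C\eps_n^3\norm r_n+C\abs{N''\cap\Omega_n}$ to $\norm p_n$. Hence
\begin{equation}\label{eq:b2}
 \norm p_n\le C\eps_nb_n+C\eps_n^6m_n .
\end{equation}
For ordinary $Y\le\upsilon_n$ we have $r\le C\norm p_n$ in $\Omega_n$. For
$Y\in B_k$ with $k\ge n$, the equation $\eta_X=-\tc(\psi\chi\eta+\psi^2\zeta)$
gives
\[
 \sup_X\abs{\delta\eta}\le C\norm p_n
 +C\int_0^{\xi_k}\bigl(\psi_1^2\abs{\delta\zeta}+\eps_k^{10}\one_{N'}\bigr)\,dX.
\]
Here $\int_0^{\xi_k}\sup_{Y\in B_k}\psi_1^2\,dX\le C\eps_k^3$, by
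\eqref{eq:size} and the second geometric fact. Integrate in $Y$, use
\eqref{eq:b1} at level $k$, and sum over $k\ge n$. This yields
\begin{equation}\label{eq:b3}
 g_n\le C\eps_n\norm p_n+C\eps_n^7m_n .
\end{equation}
Along a line $X\in\cA$ we use the equations
\begin{equation}\label{eq:line}
 \psi_Y=-\tc(\eta^2\chi+\eta\zeta\psi),\qquad
 \chi_Y=-\tc(\eta\zeta\chi+\zeta^2\psi),\qquad u_Y=\eta\zeta .
\end{equation}
In their differences every coefficient of $\delta\zeta$ contains a factor $\psi$
or $\eta$. It is therefore $O(\eps_n)$ on $(\cA\times\cB)\cap\Omega_n$, and so
$b_n\le Cg_n+C\eps_n\norm r_n$. Combining this with
\eqref{eq:b1}--\eqref{eq:b3}, we find
\begin{equation}\label{eq:b4}
 b_n\le C\eps_n^5m_n,\qquad g_n\le C\eps_n^7m_n .
\end{equation}

Since $\eta_X\simeq-1$ on the active part of $H_{n-1}\times B_n$, we have
$\abs{\delta\hat\tau}\le o(1)\abs{\delta\tau}+\sup_X\abs{\delta\eta}$. Thus
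\eqref{eq:b4} proves the estimate for $\hat\tau$. It also proves \eqref{eq:dt},
because $\eta^2\simeq\eps_{n-1}^6$ on $A_n\times B_n$.

\emph{Step 2: The effect of $A_{n+1}$ on $B_{n+1}$.} Fix $X\in A_n$. Integrate
the difference of the equations $\zeta_X=-\tc\omega\chi$ over
$[0,X]\times B_{n+1}$. The complement of $N'$ contributes
$O(\eps_n(\norm p_n+\norm r_n))=O(\eps_n^5m_n)$. On the active part of
$A_{n+1}\times B_{n+1}$ we have $\tc\omega\chi\simeq\eps_n^3$. Therefore
\begin{equation}\label{eq:s2}
 \int_{B_{n+1}}\delta\zeta(X,Y)\,dY
 =-\eps_n^3\eps_{n+1}\,\overline{\delta\sigma}_{n+1}+o(1)\eps_n^4m_n .
\end{equation}

\emph{Step 3: The effect of $B_{n+1}$ on $A_n$.} Integrate the difference of the
equations for $\chi$ in \eqref{eq:line} from $0$ to a point $Y\in G_n$. Apart
from the integral of $-\tc\psi(\zeta_1+\zeta_2)\delta\zeta$ over $B_{n+1}$, all
terms are $O(\eps_nb_n+g_n+\eps_n^3\norm r_n)=O(\eps_n^6m_n)$. On
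$A_n\times B_{n+1}$ we have $\tc\psi(\zeta_1+\zeta_2)\simeq2\eps_n$. By
\eqref{eq:b1} and \eqref{eq:s2},
\begin{equation}\label{eq:s3}
 \delta\chi=2q\eps_n^5\,\overline{\delta\sigma}_{n+1}+o(1)\eps_n^5m_n
 \qquad\text{on $A_n\times G_n$.}
\end{equation}

\emph{Step 4: The focusing of $A_n$.} On the line $X\in A_n$, the third equation
in \eqref{eq:line} gives
$\abs{\delta u}\le C(g_n+\eps_n^3\norm r_n)\le C\eps_n^7m_n$. The first one then
gives
\[
 \partial_Y\delta\psi=-\tc\eta^2\,\delta\chi+O(\abs{\delta\psi})+e,\qquad
 \int\abs e\,dY\le C\eps_n^7m_n .
\]
By \eqref{eq:b4}, $\abs{\delta\psi}\le C\eps_n^6m_n$, so the middle term also
has integral $O(\eps_n^7m_n)$. Below $B_{n+1}$ only ordinary labels $Y$ are
active, so $\abs{\delta\chi}\le Cg_n$ there. On $B_{n+1}\cup B_n$ we have
$\eta^2\le C\eps_n^6$. Hence only $G_n$ contributes to leading order, and
\eqref{eq:s3} yields
\[
 \delta\psi=-2q\eps_n^6\,\overline{\delta\sigma}_{n+1}+o(1)\eps_n^6m_n
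\]
at the points of $A_n\times B_n$ where $X$ is active for both solutions. Between
the two values of $Y^*(X)$, the solution that is still active satisfies
$\psi_Y\simeq-\eps_{n-1}^6$, by \eqref{eq:size}. Since
$2q\eps_n^6=\mu\eps_{n-1}^6$, we arrive at
\[
 \eps_{n-1}^{-6}\,\delta\bigl[\psi(X,Y^*(X))\bigr]
 =-\delta\sigma(X)-\mu\,\overline{\delta\sigma}_{n+1}+o(1)m_n .
\]
This is the estimate for $W$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $\eps$ be small. For each $\theta$ with $\abs\theta\le\eps^{10}/4$ there is
a pair $(\sigma^\theta,\tau^\theta)\in\cK$ whose solution satisfies
\begin{equation}\label{eq:free}
 \psi(X,Y^*(X))=0\quad(X\in\cA),\qquad\eta(X^*(Y),Y)=0\quad(Y\in\cB).
\end{equation}
For two values of $\theta$,
$\norm{(\delta\sigma,\delta\tau)}\le4\abs{\delta\theta}$, and
$\delta\sigma\simeq\delta\theta$ on $A_0$.
\end{lemma}

\begin{proof}
We solve for the unstable mode backwards in time. Consider the map
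$(\sigma,\tau)\mapsto(\hat\sigma,\hat\tau)$, where
\[
 \hat\sigma=s_n+W-\bar W_n\quad\text{on }A_n,\qquad
 s_0=\theta,\qquad s_{n+1}=\frac{\bar W_n-\bar\sigma_n}{\mu}.
\]
By Lemma~\ref{lem:amp} and $m_n=m_{n+1}/\lambda$, its Lipschitz constant is at
most $1/(\mu\lambda)+o(1)\le\frac34$. It sends $(0,0)$ to a pair of norm
$\abs\theta$. By Lemma~\ref{lem:size},
$\abs{\hat\tau}\le o(1)\abs\tau+C\eps_n^5\le\frac14\eps_{n-1}^4$ on $B_n$. So
the map is a contraction of $\cK$ into itself.

At the fixed point $\bar\sigma_n=s_n$, and hence $\sigma=W-\mu\bar\sigma_{n+1}$
on $A_n$. Together with $\hat\tau=\tau$, this is \eqref{eq:free}. The dependence
on $\theta$ follows from the contraction estimate, from the identity
$\sigma=\theta+W-\bar W_0$ on $A_0$, and from \eqref{eq:amp}.
\end{proof}

It remains to return to the variables $(x,t)$.

\begin{theorem}\label{thm:nonuniq}
Let $c\in C^2(\R)$ be as in Hypothesis~\ref{hyp}, and suppose that $c'(u_*)>0$.
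There are $T>0$, a Lipschitz function $u_0$, and a bounded function $v_0$, with
$u_0-u_*$ and $v_0$ compactly supported, such that \eqref{eq:wave} has a
continuum of distinct dissipative solutions on $\Pt$. For each of them, $R$ and
$S$ are bounded from below on all of $\Pt$.
\end{theorem}

\begin{proof}
Consider a solution from Lemma~\ref{lem:fixed} on $[-L,L]^2$, and write
$c=c(u)$.

\emph{Step 1: The change of variables.} By \eqref{eq:free}, the formulas
\eqref{eq:life} hold for this solution. Hence $\psi$ and $\eta$ are positive on
active labels, except at the moment of removal. Since $\omega=0$ when either
label is inactive, $\psi$ and $\psi\chi$ are Lipschitz continuous in $Y$, and
the equations for them derived from \eqref{eq:char} hold a.e.\ in the square.
The function $\chi^2$ has in addition a downward jump at $Y^*(X)$. The same
applies to $\eta$, $\eta\zeta$, and $\zeta^2$ as functions of $X$.

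We have $(\psi\chi)_Y=-\tc\omega^2=(\eta\zeta)_X$, so $u_X=\psi\chi$ and
$u_Y=\eta\zeta$. Furthermore,
\[
 (\psi^2)_Y=-2\tc\omega\psi\eta=(\eta^2)_X,\qquad
 (c\psi^2)_Y+(c\eta^2)_X=(c'-4c\tc)\,\omega\psi\eta=0 .
\]
Thus there is a Lipschitz map $\Phi=(x,t)$ with $\Phi(0,0)=(0,0)$ and
\[
 dt=\psi^2\,dX+\eta^2\,dY,\qquad dx=c\psi^2\,dX-c\eta^2\,dY .
\]
Its Jacobian is $J=2c\psi^2\eta^2$. The packets have total length
$O(\eps)=o(L)$, so \eqref{eq:rough} gives
\begin{equation}\label{eq:linear}
 t=X+Y+o(L),\qquad x=c(0)(X-Y)+o(L).
\end{equation}
By a degree argument, the image of $\Phi$ contains the rectangle
$\mathcal R=\{\abs x\le c(0)L,\ \abs t\le L/2\}$. Its preimage lies in the
interior of the square.

Suppose that two points have the same image. By monotonicity, $t$ or $x$ is
constant on the possibly degenerate rectangle that they span. Then $\psi=0$
a.e.\ on its horizontal segments and $\eta=0$ a.e.\ on its vertical segments, so
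$\Phi$ and $u$ are constant on it. Consequently $u$ defines a continuous
function of $(x,t)$, and the fibers of $\Phi$ are convex. By the area formula,
almost every fiber is a single point at which $J>0$. We can therefore define
$R=\chi/\psi$ and $S=\zeta/\eta$ a.e.\ in $\mathcal R$, and change variables
with $dxdt=J\,dXdY$. Since $\alpha$ and $\beta$ are bounded, $R$, $S$, and $RS$
belong to $L^2(\mathcal R)$. By \eqref{eq:rough}, $R,S\ge-1$.

\emph{Step 2: The equations.} Let $\test$ be a test function supported in the
interior of $\mathcal R$. Then
\[
 \iint u\test_x\,dxdt=\iint u(\test_Xt_Y-\test_Yt_X)\,dXdY
 =-\iint\test\,(u_Xt_Y-u_Yt_X)\,dXdY,
\]
which gives $2cu_x=R-S$. In the same way $2u_t=R+S$. Since
$\test_Y=\eta^2(\test_t-c\test_x)$, we have for $k=1,2$
\[
 \iint R^k(\test_t-c\test_x)\,dxdt=\iint2c\,\psi^{2-k}\chi^k\,\test_Y\,dXdY .
\]
From \eqref{eq:char}, and taking the jump of $\chi^2$ into account,
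\begin{align*}
 (2c\psi\chi)_Y&=-2c\tc\,(\eta\chi-\zeta\psi)^2=-\tc(R-S)^2J,\\
 (2c\chi^2)_Y&\le4c\tc\,\chi\zeta(\eta\chi-\zeta\psi)=2\tc RS(R-S)J,
\end{align*}
where the expressions on the right are zero if $J=0$. Together with the
symmetric computation for $S$, this proves \eqref{eq:RS} and \eqref{eq:locen} in
the interior of $\mathcal R$.

\emph{Step 3: The initial data.} Choose $\ell=O(\eps)$ larger than all packet
labels. In the region $X>\ell$, $Y<-\ell$, and in the region $X<-\ell$,
$Y>\ell$, the conditions \eqref{eq:bc} give $\alpha=\beta=(1,0)$. By
\eqref{eq:linear}, $u$ is therefore constant near each lateral side of
$\mathcal R$. The two constants are $O(L)$ and do not depend on $\theta$. We
extend $u$ by these constants to the strip $\abs t\le L/2$. Far from
$\mathcal R$, we connect them to zero by two fixed classical solutions with
small smooth data, which exist throughout the strip.

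Since $t\ge0$ on $[0,L]^2$, the solutions $u^\theta$ all agree for $t<0$. If
$t\le-L/4$ and $X\in\cA$, then $Y\le-L/5$, and \eqref{eq:life} gives
$\psi\ge L/6$. The same holds for $\eta$. Thus $R$ and $S$ are bounded for
$t\le-L/4$. Take as initial time a Lebesgue point $t_0\in(-L/2,-L/4)$ of the map
$t\mapsto(R,S)\in L^2(\R)$. Then \eqref{eq:RS} and \eqref{eq:locen} hold with
the corresponding initial values, and \eqref{eq:locen} bounds $R,S$ in
$L^\infty(t_0,L/2;L^2(\R))$. Also $c'(u)>0$, because $u=O(L)$. After a
translation in time, each $u^\theta$ is a dissipative solution with the same
data.

\emph{Step 4: The solutions are distinct.} Let
\[
 t^*(\theta)=\operatorname*{ess\,sup}_{X\in A_0}t(X,Y^*(X))=O(\eps).
\]
No label in $\cA$ is active when $t>t^*(\theta)$, so $R$ is bounded there. If
$s<t^*(\theta)$, then a set of labels in $A_0$ of positive measure is removed
after time $s$. For these labels $\chi/\psi\to\infty$ as $Y\uparrow Y^*(X)$,
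while $J>0$. Hence $R$ is essentially unbounded on $\{t>s\}$. This shows that
$t^*(\theta)$ is determined by the function $u^\theta(x,t)$.

Finally, $t(X,Y^*(X))=t(X,0)+\int_0^{Y^*(X)}\eta^2\,dY$, and $t(X,0)$ does not
depend on $\theta$. By \eqref{eq:dt} and Lemma~\ref{lem:fixed}, the difference
of this quantity for two values of $\theta$ is $\simeq\eps_{-1}^6\,\delta\theta$,
uniformly in $X\in A_0$. So $t^*$ is strictly increasing, and the solutions are
distinct.
\end{proof}

\begin{remark}
If $c'>0$ everywhere, we may take $u_*=0$. The data then lie in
$H^1(\R)\times L^2(\R)$, the setting of \cite{ZZ05,BH}. For these data, every
limit of the scheme is dissipative by Theorem~\ref{thm:conv}, but this property
does not determine it. We do not know which of the solutions $u^\theta$, if any,
the scheme approaches.
\end{remark}

\end{document}
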